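\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\HH}{H}
\newcommand{\del}{\partial}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Minimal cotorsion flat complexes over arbitrary rings]
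{Minimal complexes of cotorsion flat modules\\ over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be any ring. We characterize the minimal complexes of cotorsion flat $R$-modules, and prove that every complex of such modules is the direct sum of a minimal complex and a contractible one. Over a one-sided noetherian ring we give a residue field criterion for minimality and extend Enochs' structure theorem. Over a commutative coherent ring, minimality can be tested at prime ideals exactly when every nonzero module has an associated prime; without coherence this condition is necessary but not sufficient. As an application, every complex over any ring has a unique minimal semi-flat replacement by cotorsion flat modules, which answers a question of Nakamura and Thompson.
\end{abstract}
\maketitle

\section*{Introduction}

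Following Avramov and Martsinkovsky \cite{AM02}, a complex is called \emph{minimal} if all of its self homotopy equivalences are isomorphisms. For complexes of injective modules this notion works well over every ring: such a complex is the direct sum of a minimal complex and a contractible complex \cite[Appendix B]{Kra05}. On the flat side, the natural substitutes for injective modules are the \emph{cotorsion flat} modules, that is, the flat modules $T$ with $\Ext^1_R(F,T)=0$ for all flat $F$.

Over a commutative noetherian ring $R$, Thompson \cite[Theorem 3.5]{Tho19} proved that minimality of a complex $B$ of cotorsion flat modules is equivalent to each of the following:
\begin{itemize}
\item the differential of $R/\p\otimes_R\Hom_R(R_\p,\Lambda^\p B)$ vanishes for all primes $\p$, where $\Lambda^\p$ is $\p$-adic completion;
\item no complex $0\to\widehat{R_\p}\xrightarrow{=}\widehat{R_\p}\to0$ splits off from $B$.
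\end{itemize}
Assuming also that $R$ has finite Krull dimension, Nakamura and Thompson \cite{NT20} decomposed $B$ into a minimal and a contractible part, and deduced that every complex has a minimal semi-flat replacement by cotorsion flat modules. They left the existence of minimal replacements over general rings as a question \cite[Appendix A]{NT20}. Both papers rest on Enochs' classification of cotorsion flat modules \cite{Eno84}, which Kanda and Nakamura \cite{KN22} later extended to algebras that are module-finite over a commutative noetherian ring (Noether algebras).

Our first goal is to remove all hypotheses on the ring. We show (Theorems \ref{decomposition} and \ref{criteria}) that a complex $B$ of cotorsion flat modules over any ring is the direct sum of a minimal and a contractible complex, and that $B$ is minimal if and only if either of the following holds:
\begin{itemize}
\item no complex $0\to T\xrightarrow{=}T\to0$ with $T\neq0$ splits off from $B$;
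\item $B$ is pure-minimal in the sense of Christensen and Thompson \cite{CT19}.
\end{itemize}
In place of a classification, the proofs use a theorem of Guil Asensio and Herzog \cite{GH04} on endomorphism rings.

One then wants to know how far the two sharper tests, by residue fields and by indecomposable summands, can be carried. In Section \ref{sec_noetherian} we establish both for left modules over every right noetherian ring (Theorem \ref{noetherian}). Localization and completion are not available there. We replace primes by indecomposable injective right modules $E$, and Thompson's functor by
\[
\Phi_E(F)=\bigcap_{0\neq U\subseteq E}U\otimes_RF .
\]
The same functors extend Enochs' classification to all right noetherian rings (Theorem \ref{structure}). They also show that over these rings a map is an injective envelope if and only if its dual is a flat cover (Corollary \ref{duality}). This was proved by Puuska for commutative noetherian rings and by Zhang for Noether algebras; see \cite{Zha26}.

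In Section \ref{sec_primes} we ask over which commutative rings the tests can still be indexed by prime ideals. By Theorem \ref{primes}, it is necessary that every nonzero module have an associated prime, and for coherent rings this is also sufficient. For countable rings we give a complete answer as well. It involves a second condition, which fails for a reduced ring of dimension two over which every nonzero module has an associated prime (Example \ref{planes}). The two conditions together are sufficient over every commutative ring; we do not determine whether the second is always necessary.

Finally, Section \ref{sec_replacements} answers the question of Nakamura and Thompson (Theorem \ref{replacement}).

\section{Preliminaries}

Throughout, $R$ is an associative ring with identity. Modules are left modules unless stated otherwise, and $\otimes$ means $\otimes_R$. For a map $f\colon F\to G$, a right module $M$, and $x\in M\otimes F$, we write $f(x)$ for $(M\otimes f)(x)$.

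\subsection{Flat and cotorsion modules}\label{flat}
If $F$ is flat and $N\subseteq M$ are right modules, we regard $N\otimes F$ as a subgroup of $M\otimes F$; this is compatible with finite intersections. A map $f\colon F\to G$ of flat modules is called \emph{pure} if it is injective with flat cokernel. It is equivalent to ask that $M\otimes f$ be injective for all $M$, or that $f^{-1}(IG)=IF$ for all finitely generated right ideals $I$. A module $T$ is \emph{cotorsion} if $\Ext^1_R(F,T)=0$ for all flat $F$. Maps into a cotorsion module extend along pure maps.

Every flat module $L$ has a \emph{cotorsion envelope} $L\subseteq C(L)$; see \cite{BEE01} and \cite[Section 3.4]{Xu96}. The module $C(L)$ is cotorsion flat, the inclusion is pure, and each endomorphism of $C(L)$ that is the identity on $L$ is invertible. We use two consequences.
\begin{enumerate}
\item[(E1)] If $G$ is flat and $g\colon C(L)\to G$ is pure on $L$, then $g$ is split injective. Indeed, there is a map $h\colon G\to C(L)$ such that $hg$ is the identity on $L$.
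\item[(E2)] If $\pi\colon C(L)\to C(L)/L$ is the projection, then $1-h\pi$ is invertible for every $h\colon C(L)/L\to C(L)$.
\end{enumerate}

\subsection{Complexes}\label{complexes}
Complexes are indexed cohomologically. A complex is minimal if and only if every chain endomorphism homotopic to the identity is invertible. Consequently a homotopy equivalence between minimal complexes is an isomorphism. A \emph{disk on $T$} is a complex $0\to T\xrightarrow{=}T\to0$, placed in any two adjacent degrees. Contractible complexes are direct sums of disks. A complex $F$ of flat modules is \emph{semi-flat} if $-\otimes F$ preserves acyclicity. The following results hold over any ring.
\begin{enumerate}
\item[(C1)] Every chain map from an acyclic complex with flat cycle modules to a complex of cotorsion modules is null-homotopic \cite[Theorem 5.3]{BCE20}.
\item[(C2)] The canonical functor from the homotopy category of semi-flat complexes of cotorsion flat modules to the derived category $\D(R)$ is an equivalence. See \cite[Appendix A]{NT20}, where this is derived from \cite{Gil04} and \cite{BCE20}.
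\end{enumerate}

\subsection{Radical maps}\label{radical}
A map $f\colon F\to G$ is \emph{radical} if $1-hf$ is invertible for all $h\colon G\to F$. Radical maps form a two-sided ideal in the category of modules, and the radical endomorphisms of $F$ form the Jacobson radical of $\End_R(F)$; see \cite{Kel64}.

Guil Asensio and Herzog \cite{GH04} proved that if a ring $S$ with Jacobson radical $J$ is cotorsion as a left module over itself, then $S/J$ is von Neumann regular and idempotents lift modulo $J$. We recall why this applies to $S=\End_R(F)^{\mathrm{op}}$ when $F$ is cotorsion flat. Let $0\to K\to P\to N\to 0$ be an exact sequence of $S$-modules with $P$ free and $N$ flat. It stays exact under $F\otimes_S-$, and $F\otimes_SN$ is a flat $R$-module, being a direct limit of finite sums of copies of $F$. So every map $F\otimes_SK\to F$ extends to $F\otimes_SP$. By adjunction, $\Ext^1_S(N,S)=0$.

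\subsection{Coherent rings}\label{coherent}
The assignment $F\mapsto-\otimes F$ is a fully faithful functor into the category of additive functors from finitely presented right modules to abelian groups. It takes pure-injective modules to injective objects \cite[Section 12.1]{Pre09}. If $R$ is right coherent, then products of flat modules are flat, and cotorsion flat modules are pure-injective \cite[Lemma 3.2.3]{Xu96}.

\section{Decomposing complexes of cotorsion flat modules}

We begin with a single map. The computation below is a standard one for semiregular rings; compare \cite{Nic76}.

\begin{lem}\label{split}
Let $f\colon F\to G$ be a map of cotorsion flat modules. There is a map $g\colon G\to F$ such that $gfg=g$ and $f-fgf$ is radical. Hence $f$ is the direct sum of an isomorphism and a radical map. If $R$ is commutative and $a\in R$, then $F=F'\oplus F''$, where multiplication by $a$ is invertible on $F'$ and radical on $F''$.
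\end{lem}

\begin{proof}
Regard $f$ as an element of $S=\End_R(F\oplus G)$, and write $\equiv$ for congruence modulo the Jacobson radical. By \ref{radical}, there are $c\in S$ with $fcf\equiv f$ and an idempotent $e\equiv fc$. As $efce\equiv e$, this element has an inverse $w$ in the ring $eSe$, and $w\equiv e$. For $b=cw$ we get
\[
bfb=cw(efce)w=b\qquad\text{and}\qquad fbf\equiv fcfcf\equiv f .
\]
The component $g\colon G\to F$ of $b$ therefore has the required properties.

The idempotents $gf$ and $fg$ decompose $F$ and $G$ compatibly with $f$. Between their images $f$ is invertible, with inverse induced by $g$. Between their kernels it agrees with $f-fgf$. If $f$ is multiplication by $a$, the two idempotents coincide.
\end{proof}

The next observation is folklore, and holds for complexes of arbitrary modules.

\begin{lem}\label{minrad}
A complex $B$ is minimal if and only if each $\del^i$ is radical.
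\end{lem}

\begin{proof}
If each $\del^i$ is radical, then a map of the form $1-\del h-h\del$ is invertible in every degree. Conversely, view a map $h\colon B^{i+1}\to B^i$ as a homotopy with one nonzero component. If $B$ is minimal, then $1-\del h-h\del$ is invertible, and its component in degree $i$ is $1-h\del^i$.
\end{proof}

\begin{thm}\label{decomposition}
Over any ring, a complex $B$ of cotorsion flat modules has a decomposition $B=B'\oplus B''$ with $B'$ minimal and $B''$ contractible. The complex $B'$ is determined up to isomorphism by the homotopy type of $B$.
\end{thm}

\begin{proof}
For each even $i$, apply Lemma \ref{split} to $\del^i$ to get $g^{i+1}\colon B^{i+1}\to B^i$, and set $g^i=0$. Consider the chain map $e=\del g+g\del$. For even $i$ it has components $e^i=g^{i+1}\del^i$ and $e^{i+1}=\del^ig^{i+1}$, so it is idempotent. Thus $B=eB\oplus(1-e)B$, and $eB$ is contractible because $e$ is null-homotopic. In each even degree $i$, the differential of $(1-e)B$ is induced by $\del^i-\del^ig^{i+1}\del^i$, and so it is radical.

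Repeat the construction on $(1-e)B$, using the odd degrees. This removes a second contractible summand and leaves a complex $B'$ whose differentials in odd degrees are radical. Its differentials in even degrees are direct summands of radical maps, so they are radical too. By Lemma \ref{minrad}, $B'$ is minimal. Uniqueness follows from \ref{complexes}.
\end{proof}

\begin{rem}
Let $\cF$ be a class in a Grothendieck category that is closed under finite sums and direct limits. The argument in \ref{radical}, and hence everything so far in this section, applies to the objects $F\in\cF$ with $\Ext^1(\cF,F)=0$. For instance, Theorem \ref{decomposition} holds for cotorsion flat quasi-coherent sheaves on any scheme.
\end{rem}

We will also need a way to produce cotorsion flat modules with prescribed elements. We borrow the construction of existentially closed models; see \cite{GH07} for the related result that there are enough indecomposable cotorsion flat modules.

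\begin{lem}\label{closed}
Let $F$ be flat, $M$ a right module, and $X$ a set of nonzero elements of $M\otimes F$. There is a map $f\colon F\to T$, with $T$ cotorsion flat and $0\notin f(X)$, such that every map $g$ from $T$ to a flat module with $0\notin gf(X)$ is split injective. If $X$ has one element, then $\End_R(T)$ is local.
\end{lem}

\begin{proof}
Call a flat module $G$, equipped with a map $F\to G$, \emph{admissible} if this map kills no element of $X$. Maps of admissible modules are required to commute with the maps from $F$. Direct limits of admissible modules are admissible, since $M\otimes-$ preserves direct limits.

Given an admissible $G$, well order the pairs $(y,I)$ with $y\in G$ and $I$ a finitely generated right ideal. Build a well ordered direct system starting at $G$ as follows. At the step $(y,I)$, if the current module has a map to an admissible module $G'$ that takes the image of $y$ into $IG'$, use such a map; otherwise use the identity. Take direct limits at limit steps, and let $G^\sharp$ be the limit of the whole system. Now set
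\[
L=\varinjlim\,(F\to F^\sharp\to F^{\sharp\sharp}\to\cdots).
\]
Suppose that $g\colon L\to G$ is a map of admissible modules and $g(y)\in IG$. Choose a preimage $y'$ of $y$ in one of the displayed terms. The map $g$ shows that the first alternative applied at the step $(y',I)$, so $y\in IL$. Thus $g$ is pure. By (E1), $T=C(L)$ has the required property.

Let $X=\{x\}$ and $g\in\End_R(T)$. One of $g$ and $1-g$ does not kill $f(x)$, and so has a left inverse. A nonzero ring with this property is local.
\end{proof}

\section{Minimality criteria over arbitrary rings}

Over a coherent ring, one of our criteria will be elementwise. It depends on the following form of a standard extension property of pure-injective modules.

\begin{lem}\label{extend}
Let $R$ be right coherent, $M$ a finitely presented right module, $F$ a cotorsion flat module, and $G$ a flat module. Let $x\in M\otimes F$ and $y\in M\otimes G$. Suppose that $y\in N\otimes G$ implies $x\in N\otimes F$, for each finitely generated $N\subseteq M$. Then $g(y)=x$ for some $g\colon G\to F$.
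\end{lem}

\begin{proof}
By Yoneda's lemma, $y$ and $x$ give morphisms from $\Hom(M,-)$ to $-\otimes G$ and to $-\otimes F$ in the functor category of \ref{coherent}. Let $\alpha\colon M\to M'$ be a map of finitely presented modules. Its kernel is finitely generated, and by flatness the first morphism kills $\alpha$ exactly when $y\in(\ker\alpha)\otimes G$. In that case the second kills $\alpha$ too. So the second morphism factors through the image of the first. As $-\otimes F$ is injective, the factorization extends to a morphism $-\otimes G\to-\otimes F$, and this is induced by the desired map $g$.
\end{proof}

A complex $B$ of flat modules is \emph{pure-minimal} \cite{CT19} if it has no nonzero subcomplex $P$ that is acyclic with flat cycle modules and has $P^i\subseteq B^i$ pure for all $i$. For general complexes of flat modules, neither of minimality and pure-minimality implies the other \cite[Section 3]{CT19}.

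\begin{thm}\label{criteria}
Let $R$ be any ring and $B$ a complex of cotorsion flat $R$-modules. The following are equivalent:
\begin{enumerate}
\item $B$ is minimal;
\item each differential of $B$ is radical;
\item $B$ is pure-minimal;
\item no nonzero disk is a direct summand of $B$.
\end{enumerate}
If $R$ is right coherent, they are also equivalent to:
\begin{enumerate}
\item[(5)] for each $i$ and each nonzero $x\in B^i$, there is a finitely generated right ideal $I$ with $\del(x)\in IB^{i+1}$ and $x\notin IB^i$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Leftrightarrow(2)$ is Lemma \ref{minrad}, $(3)\Rightarrow(4)$ is clear, and $(4)\Rightarrow(1)$ follows from Theorem \ref{decomposition}.

$(1)\Rightarrow(3)$: Let $P\subseteq B$ be degreewise pure and acyclic with flat cycles. By (C1) the inclusion has the form $\del h+h\del$. Extend each $h^i\colon P^i\to B^{i-1}$ to $B^i$. The endomorphism $1-\del h-h\del$ of $B$ is invertible and vanishes on $P$, so $P=0$.

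$(2)\Rightarrow(5)$: If (5) fails for $x$, then Lemma \ref{extend} with $M=R$ gives a map $g$ with $g\del^i(x)=x$. So $1-g\del^i$ is not invertible.

$(5)\Rightarrow(4)$: If a disk in degrees $i$ and $i+1$ is a summand of $B$, then there is a map $g\colon B^{i+1}\to B^i$ with $g\del(x)=x$ for all $x$ in its left term. By (5), that term is zero.
\end{proof}

By (3), it makes no difference if one forbids in (4) all nonzero disks that are degreewise split subcomplexes, as is done in \cite{Tho19}. On the other hand, one cannot in general restrict (4) to disks on indecomposable modules.

\begin{example}
Let $R$ be a nonzero Boolean ring without atoms. All $R$-modules are flat, so the injective envelope $T$ of $R$ is cotorsion flat. On an indecomposable module each element of $R$ acts as $0$ or $1$, so such a module is simple. Since $R$ has zero socle, so does $T$. Thus a disk on $T$ is not minimal, but has no summand that is a disk on an indecomposable module.
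\end{example}

\section{Minimality criteria over one-sided noetherian rings}\label{sec_noetherian}

In this section $R$ is right noetherian. We view $R$ as an algebra over a commutative ring $k$, and write $(-)^+$ for $\Hom_k(-,W)$, where $W$ is an injective cogenerator over $k$. One may always take $k=\Z$ and $W=\mathbb Q/\Z$. For each right module $I$, the module $I^+$ is cotorsion, and it is flat if and only if $I$ is injective. In that case there is a natural isomorphism $U\otimes I^+\cong\Hom(U,I)^+$ for finitely generated $U$; see \cite[Section 3.2]{EJ00}.

Let $\cE$ be a set of representatives of the indecomposable injective right modules. For $E\in\cE$, the nonzero finitely generated submodules $U\subseteq E$ form a downward directed set. For a flat module $F$ and an injective right module $I$, put
\[
\Phi_E(F)=\bigcap_U\,U\otimes F\ \subseteq\ E\otimes F
\qquad\text{and}\qquad
\Sigma_E(I)=\varinjlim_U\Hom(U,I).
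\]
Both functors are additive. To compute them one may restrict to those $U$ contained in a fixed nonzero finitely generated submodule $U_0$.

\begin{lem}\label{phi}
Let $E\in\cE$ and let $G$ be a flat module.
\begin{enumerate}
\item $\Phi_E$ commutes with direct sums and products.
\item If $G\neq0$, then $\Phi_{E'}(G)\neq0$ for some $E'\in\cE$.
\item If $F$ is cotorsion flat, $x\in\Phi_E(F)$, and $0\neq y\in\Phi_E(G)$, then $g(y)=x$ for some $g\colon G\to F$.
\item The map $\Phi_E(G)\to\Phi_E(C(G))$ is bijective.
\item For injective right modules $I$ there is a natural isomorphism $\Phi_E(I^+)\cong\Sigma_E(I)^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each functor $U\otimes-$ commutes with sums and products, and the intersection is formed componentwise.

(2) Take $0\neq x\in G$ and a right ideal $I$ that is maximal subject to $x\notin IG$. The class of $x$ in $R/I\otimes G$ is nonzero, and it lies in $U\otimes G$ for every nonzero $U\subseteq R/I$. It therefore lies in $(U\cap U')\otimes G$ for any two such submodules, whence $U\cap U'\neq0$. So the injective envelope $E'$ of $R/I$ is indecomposable, and $\Phi_{E'}(G)\neq0$.

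(3) Apply Lemma \ref{extend} with $M=U_0$. If $y\in N\otimes G$, then $N\neq0$, and so $x\in N\otimes F$.

(4) The map is injective by purity. Let $x\in\Phi_E(C(G))$, and let $\pi$ be the projection onto the flat module $C(G)/G$. If $\pi(x)\neq0$, then (3) gives a map $h$ with $h\pi(x)=x$, contrary to (E2). So $x$ maps to zero in each $U\otimes(C(G)/G)$, and hence lies in each $U\otimes G$.

(5) We have $\Phi_E(I^+)=\varprojlim_U(U\otimes I^+)\cong\varprojlim_U\Hom(U,I)^+\cong\Sigma_E(I)^+$.
\end{proof}

\begin{lem}\label{detect}
A map $f$ of cotorsion flat modules is radical if and only if $\Phi_E(f)=0$ for all $E\in\cE$. It is invertible if and only if $\Phi_E(f)$ is invertible for all $E\in\cE$.
\end{lem}

\begin{proof}
If $\Phi_E(f)(x)\neq0$, then Lemma \ref{phi}(3) gives a map $g$ with $gf(x)=x$, so $f$ is not radical. In general, use Lemma \ref{split} to write $f=f'\oplus f''$ with $f'$ invertible and $f''$ radical. We have just seen that $\Phi_E(f'')=0$. If all $\Phi_E(f)$ vanish, then the source and target of $f'$ are zero by Lemma \ref{phi}(2). If all $\Phi_E(f)$ are invertible, the same is true of the source and target of $f''$.
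\end{proof}

Herzog \cite{Her93} found a bijection between $\cE$ and the indecomposable cotorsion flat modules by means of elementary duality; see also \cite{KN22}. We need the following explicit correspondence.

\begin{lem}\label{TE}
For each $E\in\cE$ there is a cotorsion flat module $T_E$ whose endomorphism ring is local, with residue division ring $D_E$ say, such that the following hold for cotorsion flat modules $F$.
\begin{enumerate}
\item $\Phi_E(F)$ is naturally the quotient of $\Hom_R(T_E,F)$ by the radical maps. In particular it is a right $D_E$-vector space, and $\Phi_E(T_E)\cong D_E$.
\item $\Phi_E(F)\neq0$ if and only if $T_E$ is a direct summand of $F$.
\item $\Phi_{E'}(T_E)=0$ for $E'\neq E$ in $\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
The inclusions $U\subseteq E$ give a nonzero element of $\Sigma_E(E)$, so $\Phi_E(E^+)\neq0$. Apply Lemma \ref{closed} to one nonzero element of this group. We obtain $T_E$ and a nonzero element $t\in\Phi_E(T_E)$. The map $\Hom_R(T_E,F)\to\Phi_E(F)$ given by $g\mapsto g(t)$ is onto by Lemma \ref{phi}(3). If $g(t)\neq0$, then $g$ is split injective, and hence not radical. If $g(t)=0$, then each composite $hg\in\End_R(T_E)$ is a nonunit of a local ring, so $g$ is radical. This proves (1) and (2).

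For $E'\neq E$, no nonzero submodule of $E'$ embeds in $E$. Thus $\Sigma_{E'}(E)=0$, and so $\Phi_{E'}(E^+)=0$. By (2), $T_E$ is a summand of $E^+$, and (3) follows.
\end{proof}

\begin{thm}\label{noetherian}
Let $R$ be a right noetherian ring and $B$ a complex of cotorsion flat left $R$-modules. The following are equivalent:
\begin{enumerate}
\item $B$ is minimal;
\item for every $E\in\cE$, the complex of $D_E$-vector spaces $\Phi_E(B)$ has zero differential;
\item for no $E\in\cE$ is a disk on $T_E$ a direct summand of $B$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Leftrightarrow(2)$ follows from Lemmas \ref{minrad} and \ref{detect}. By Lemmas \ref{phi}(2) and \ref{TE}(2), every nonzero cotorsion flat module has some $T_E$ as a summand. So $(1)\Leftrightarrow(3)$ follows from Theorem \ref{criteria}.
\end{proof}

\begin{rem}\label{compare}
For commutative $R$ this is \cite[Theorem 3.5]{Tho19}. Indeed, if $E$ is the injective envelope of $R/\p$, then $\Phi_E(F)=\bigcap_{s\notin\p}s(F/\p F)$. Write a cotorsion flat module as $F=\prod_\q G_\q$, with $G_\q$ the completion of a free $R_\q$-module \cite{Eno84}. Then $F/\p F=\prod_{\q\supseteq\p}G_\q/\p G_\q$, and each factor is $\q$-adically separated, being the completion of a free $(R/\p)_\q$-module. Hence $\Phi_E(F)=G_\p/\p G_\p$. By \cite[Lemma 2.2]{Tho19}, the natural map $R/\p\otimes\Hom_R(R_\p,\Lambda^\p F)\to F/\p F$ is injective with this same image. Finally, $T_E\cong\widehat{R_\p}$ by Lemma \ref{TE}(2).
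\end{rem}

The same lemmas classify cotorsion flat modules. The next theorem is due to Enochs \cite{Eno84} for commutative rings and to Kanda and Nakamura \cite{KN22} for Noether algebras; in those cases the factors are described as adic completions.

\begin{thm}\label{structure}
A left module $F$ over a right noetherian ring is cotorsion flat if and only if
\[
F\cong\prod_{E\in\cE}C\bigl(T_E^{(X_E)}\bigr)
\]
for some sets $X_E$. In that case $|X_E|=\dim_{D_E}\Phi_E(F)$.
\end{thm}

\begin{proof}
The displayed product is cotorsion flat, and $\Phi_E$ takes it to $D_E^{(X_E)}$ by Lemmas \ref{phi} and \ref{TE}. It remains to see that a cotorsion flat module $F$ is determined by the dimensions of the spaces $\Phi_E(F)$. Choose a basis $X_E$ of each, and represent its elements by maps $T_E\to F$. Together they define a map from $L=\bigoplus_ET_E^{(X_E)}$ to $F$ that every $\Phi_E$ makes invertible. Any extension $C(L)\to F$ is an isomorphism by Lemmas \ref{phi}(4) and \ref{detect}.
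\end{proof}

We close the section with the duality mentioned in the introduction. Its counterpart for preenvelopes and precovers is due to Enochs and Huang \cite{EH12}. Recall that a map $\pi\colon F\to N$ with $F$ flat is a \emph{flat cover} if all maps from flat modules to $N$ factor through it and each $\gamma\in\End_R(F)$ with $\pi\gamma=\pi$ is invertible.

\begin{cor}\label{duality}
Over a right noetherian ring, a map $\iota\colon M\to I$ of right modules is an injective envelope if and only if $\iota^+$ is a flat cover.
\end{cor}

\begin{proof}
Under either condition, $I$ is injective and $\iota$ is one-to-one. Choose a map $\alpha\colon I\to I'$ with kernel $M$ and $I'$ injective. If $M$ is essential in $I$, then for each $\varphi\colon U\to I$ with $U\neq0$, the map $\alpha\varphi$ has nonzero kernel; so all $\Sigma_E(\alpha)$ vanish. Otherwise, $\alpha$ is one-to-one on some finitely generated uniform submodule of $I$, and $\Sigma_E(\alpha)\neq0$ for the injective envelope $E$ of that submodule. By Lemmas \ref{phi}(5) and \ref{detect}, it follows that $\iota$ is an envelope if and only if $\alpha^+$ is radical.

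The surjections $\iota^+\colon I^+\to M^+$ and $\alpha^+\colon I'^+\to\ker\iota^+$ have cotorsion kernels, so maps from flat modules lift along both. In particular, the endomorphisms $\gamma$ with $\iota^+\gamma=\iota^+$ are exactly the maps $1-\alpha^+h$ with $h\colon I^+\to I'^+$. These are all invertible if and only if $\alpha^+$ is radical.
\end{proof}

\section{Minimality criteria indexed by prime ideals}\label{sec_primes}

In this section $R$ is commutative, but need not be noetherian. For a prime $\p$ with residue field $\kappa(\p)$ and a flat module $F$, write $F(\p)=\kappa(\p)\otimes F$, and set
\[
\Psi_\p(F)=\{\,1\otimes\varphi(1)\mid\varphi\in\Hom_R(R_\p,F)\,\}\subseteq F(\p)
\qquad\text{and}\qquad T_\p=C(R_\p).
\]
Suppose for a moment that $R$ is noetherian. Then $T_\p\cong\widehat{R_\p}$ by (E1). In the notation of Remark \ref{compare} we have $\Hom_R(R_\p,F)=\prod_{\q\subseteq\p}G_\q$, and so $\Psi_\p(F)=G_\p/\p G_\p$. Thus $\Psi_\p$ and $T_\p$ again recover the functors and modules of \cite[Theorem 3.5]{Tho19}.

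\begin{lem}\label{psi}
Let $F$ be a flat module.
\begin{enumerate}
\item A map $\varphi\colon R_\p\to F$ is pure if and only if $1\otimes\varphi(1)\neq0$ in $F(\p)$.
\item $\Psi_\p(C(F))\subseteq F(\p)$.
\item If $F$ is cotorsion, then $\Psi_\p(F)\neq0$ if and only if $T_\p$ is a summand of $F$.
\item $\Psi_\p$ vanishes on radical maps of cotorsion flat modules.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Necessity is clear. For sufficiency, write $F_\p$ as a direct limit of finite free $R_\p$-modules. A preimage of $\varphi(1)$ in any of them is nonzero modulo $\p$, and so is part of a basis. Hence the composite $R_\p\to F\to F_\p$ is pure, and so is $\varphi$.

(2) Let $\varphi\colon R_\p\to C(F)$, and let $\pi$ be the projection onto $C(F)/F$. If $1\otimes\varphi(1)\notin F(\p)$, then $\pi\varphi$ is pure by (1). So $h\pi\varphi=\varphi$ for some $h$, contrary to (E2).

(3) This follows from (1) and (E1).

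(4) If $\Psi_\p(f)\neq0$, then $f\varphi$ is pure for some $\varphi$. So $hf\varphi=\varphi\neq0$ for some $h$, and $f$ is not radical.
\end{proof}

\begin{prop}\label{P}
The following conditions on $R$ are equivalent:
\begin{enumerate}
\item a complex $B$ of cotorsion flat modules is minimal exactly when $\Psi_\p(B)$ has zero differential for every $\p$;
\item such a complex is minimal exactly when no disk on any $T_\p$ is a summand of it;
\item every nonzero cotorsion flat module $F$ has $\Psi_\p(F)\neq0$ for some $\p$.
\end{enumerate}
\end{prop}

\begin{proof}
A minimal complex passes both tests, by Theorem \ref{criteria} and Lemma \ref{psi}(4). If (3) holds, then a complex that is not minimal has a disk on some $T_\p$ as a summand, and so fails both. If (3) fails for $F$, then a disk on $F$ passes both tests and is not minimal.
\end{proof}

We say that $R$ satisfies (P) if these conditions hold. We compare (P) with two conditions that make no mention of flat modules.
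\begin{enumerate}
\item[(A)] Every nonzero $R$-module has an associated prime, that is, it contains a copy of $R/\p$ for some prime $\p$.
\item[(I)] For every nonempty $Q\subseteq\Spec R$ there are $\p\in Q$, a finitely generated ideal $J\subseteq\p$, and an element $t\notin\p$, such that each $\q\in Q$ containing $(J:t)$ is contained in $\p$.
\end{enumerate}
Condition (A) is the injective counterpart of (P): it says that every nonzero injective module has the injective envelope of some $R/\p$ as a summand.

\begin{thm}\label{primes}
Let $R$ be a commutative ring.
\begin{enumerate}
\item Conditions {\rm(A)} and {\rm(I)} together imply {\rm(P)}.
\item Condition {\rm(P)} implies {\rm(A)}.
\item If $R$ is coherent, or if $\Spec R$ is a noetherian space, then {\rm(P)} holds if and only if {\rm(A)} holds.
\item If $R$ is countable, then {\rm(P)} holds if and only if {\rm(A)} and {\rm(I)} hold.
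\end{enumerate}
\end{thm}

We first collect some facts about (A). Under (A), every module is the union of a continuous well ordered chain of submodules with factors of the form $R/\q$. Call a sequence $z_0,z_1,\dots$ of nonzero elements of a module a \emph{nil sequence} if $z_{n+1}=r_nz_n$ for all $n$, where some power of $r_n\in R$ kills $z_n$.

\begin{lem}\label{ass}
Let $R$ be a commutative ring.
\begin{enumerate}
\item If a nil sequence exists, then there is one in a module $M$ each of whose nonzero submodules contains a term of the sequence. Such an $M$ has no associated prime.
\item If no nil sequence exists and each nonzero reduced quotient of $R$ has an associated prime, then {\rm(A)} holds.
\item If {\rm(A)} holds, then the primes of $R$ satisfy the ascending chain condition. If moreover $R$ is countable, then so is $\Spec R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Factor out a submodule that is maximal subject to containing no $z_n$. A copy of $R/\p$ in the quotient would contain some $z_n$. This would force $r_n\in\p$, and so $z_{n+1}=0$.

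(2) If the annihilator of $z$ is not a radical ideal, then $rz\neq0$ for some $r$ having a power that kills $z$. As there are no nil sequences, every nonzero module must contain a nonzero element whose annihilator is a radical ideal.

(3) Suppose that $\p_0\subsetneq\p_1\subsetneq\cdots$ are primes. Choose $x_n\in\p_n\setminus\p_{n-1}$, and set $y_n=x_1\cdots x_n$ and $\fa=(x_ny_n\mid n\geq1)$. Assume that $y_N=\sum_nc_nx_ny_n$ for some $N$. Then for $0\leq j\leq N$,
\[
x_{j+1}\cdots x_N\equiv\sum_{n>j}c_nx_n\cdot x_{j+1}\cdots x_n\pmod{\p_j};
\]
to pass from $j$ to $j+1$, cancel $x_{j+1}$ and reduce modulo $\p_{j+1}$. For $j=N$ this gives $1\in\p_{N+1}$, which is absurd. So the $y_n$ are nonzero in $R/\fa$. They form a nil sequence, since $x_{n+1}^2y_n\in\fa$. By (1), this contradicts (A).

Now let $R$ be countable. For any ideal $\fa$, a chain in $R/\fa$ with factors $R/\q$ has countable length. So $V(\fa)$ is a countable union of sets $V(\q)$ with $\q\supseteq\fa$. Since $V(\p)\setminus\{\p\}=\bigcup_{s\notin\p}V(\p+Rs)$, noetherian induction on primes shows that each $V(\p)$ is countable. Hence so is $V(0)$.
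\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}(1)]
Let $F\neq0$ be cotorsion flat, and set $Q=\{\q\mid F(\q)\neq0\}$. For $\q\notin Q$, flatness gives $F/\q F\subseteq F(\q)=0$. By (A), it follows that $N\otimes F=0$ whenever $N$ is killed by an ideal that lies in no member of $Q$. In particular $Q$ is nonempty. Take $\p$, $J=(a_1,\dots,a_n)$, and $t$ as in (I).

Let $s\notin\p$, and let $N$ be a module with $JN=0$. The ideal $(J:t)+Rs$ lies in no member of $Q$, and it kills the kernel and the cokernel of $s$ on $tN$. Therefore
\begin{equation}\label{bijective}
s\text{ is bijective on }t(N\otimes G)\text{ for every direct summand $G$ of $F$.}
\end{equation}

Apply Lemma \ref{split} to $a_1,\dots,a_n$ in turn, each time discarding the summand on which $a_i$ is invertible. We are left with a summand $G$ of $F$ on which every $a_i$ is radical, and $G(\p)=F(\p)\neq0$. Write $G=G_1\oplus G_2$, with $t$ radical on $G_1$ and invertible on $G_2$. Let $K$ be the Koszul complex on $a_1,\dots,a_n$, and set $X_j=K\otimes G_j$. These are bounded complexes of cotorsion flat modules, and they are minimal by Lemma \ref{minrad}. Since $\HH(X_j)=\HH(K)\otimes G_j$ and $J\HH(K)=0$, statement \eqref{bijective} applies to their cohomology.

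We claim that $G_1(\p)=0$. By \eqref{bijective} with $s=t$, the map $\HH(X_1)\to\HH(X_1)[1/t]$ is onto and its kernel is killed by $t$. So in the triangle $Y\to X_1\to X_1[1/t]\to Y[1]$ in $\D(R)$, the cohomology of $Y$ is bounded and killed by $t$. As $Y$ is a finite extension of shifts of its cohomology modules, some power $t^m$ is zero on $Y$. Since $t$ is invertible on $X_1[1/t]$, the third map of the triangle vanishes, and $X_1\simeq Y\oplus X_1[1/t]$. The endomorphism $h=0\oplus t^{-1}$ satisfies $t^m(1-th)=0$ in $\D(R)$. By (C2), $h$ is represented by a chain endomorphism of $X_1$, and then $1-th$ is invertible because $t$ is radical in each degree. Hence $t^m$ kills $\HH^0(X_1)=G_1/JG_1$, which proves the claim.

Thus $G_2(\p)\neq0$. By \eqref{bijective}, each $s\notin\p$ acts on $X_2$ as a quasi-isomorphism. It is then a homotopy equivalence by (C2), and an isomorphism by minimality. So $G_2$ is an $R_\p$-module, and $\Psi_\p(F)\supseteq\Psi_\p(G_2)=G_2(\p)\neq0$.
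\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}(2)]
Assume (P). We verify the two hypotheses of Lemma \ref{ass}(2).

Suppose that a nil sequence exists, and take $M$, $z_n$, and $r_n$ as in Lemma \ref{ass}(1). Let $F$ be the direct limit of $R\xrightarrow{r_0}R\xrightarrow{r_1}\cdots$, with its generators $e_n=r_ne_{n+1}$. The element $x=z_0\otimes e_0=z_n\otimes e_n$ of $M\otimes F$ is nonzero, because all $z_n$ are. Apply Lemma \ref{closed} to $\{x\}$ to get $f\colon F\to T$, and set $y=f(x)$. As $T$ is indecomposable, (P) lets us identify it with some $T_\p$.

The projection $T_\p\to T_\p/R_\p$ is not split injective, so it kills $y$; that is, $y\in M\otimes R_\p=M_\p$. Multiplication by an element of $\p$ is not split injective either, since $T_\p(\p)\neq0$. So $\p y=0$, and the annihilator of $y$ is exactly $\p$. Because $y=z_n\otimes f(e_n)$, no $z_n$ is killed by an element outside $\p$. The kernel of $M\to M_\p$ therefore contains no $z_n$, and so it is zero. Now $sy\in M$ for some $s\notin\p$, so $\p$ is associated to $M$. This contradicts Lemma \ref{ass}(1).

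Next suppose that $A=R/\fa$ is nonzero, reduced, and without associated primes. For each $z\notin\fa$, the ideal $(\fa:z)$ is not prime. Starting from $z_\varnothing=1$, we can thus choose elements $z_\sigma\in R\setminus\fa$, indexed by finite binary words, with
\[
z_{\sigma0},\,z_{\sigma1}\in Rz_\sigma\qquad\text{and}\qquad z_{\sigma0}z_{\sigma1}\in\fa .
\]
Apply Lemma \ref{closed} with $F=R$, $M=A$, and $X$ the set of classes of the $z_\sigma^k$ for $k\geq1$. We get a module $T$ such that the image $\xi\in A\otimes T$ of $1$ satisfies $z_\sigma^k\xi\neq0$ for all $\sigma$ and $k$. By (P) there is a pure submodule $R_\p\subseteq T$. The projection $T\to T/R_\p$ is not split injective, so some $z_\sigma^k\xi$ lies in the submodule $A_\p$ of $A\otimes T$.

Set $n=|\sigma|+1$, and consider the map $T\to T^{2^n}$ whose components are the $z_\tau$ with $|\tau|=n$. It kills no $z_\rho^l\xi$. Indeed, choose $\tau$ so that one of $\rho,\tau$ extends the other, and let $\omega$ be the longer word; then $z_\omega^{l+1}\xi\neq0$ is a multiple of $z_\tau z_\rho^l\xi$. So the map is split injective. As $T(\p)\neq0$, we have $z_\tau\notin\p$ for some $\tau$ of length $n$. Choose $\rho\in\{\sigma0,\sigma1\}$ different from $\tau$. Then $z_\rho z_\tau\in\fa$, so $z_\rho A_\p=0$, and hence $z_\rho z_\sigma^k\xi=0$. This gives $z_\rho^{k+1}\xi=0$, a contradiction.
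\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}(3)]
It suffices to deduce (I) from (A). Let $Q$ be nonempty. If $\Spec R$ is noetherian, take $\p$ maximal in $Q$, a finitely generated ideal $J$ with $\sqrt J=\p$, and $t=1$.

Let $R$ be coherent. For a finitely generated ideal $J$, set
\[
J^*=\{a\in R\mid a/1\in JR_\q\text{ for all }\q\in Q\}.
\]
A member of $Q$ contains $J$ if and only if it contains $J^*$, and $J^*$ is proper if and only if such a member exists. If $J^*$ is proper, then by (A) it lies in a prime of the form $(J^*:a)=(J:a)^*$, and $(J:a)$ is finitely generated by coherence. Since $0^*$ is proper, Lemma \ref{ass}(3) gives a prime $\p=J^*$ that is maximal among the primes of this form. For $s\notin\p$, the ideal $(J+Rs)^*$ strictly contains $\p$, so it equals $R$. Hence every $\q\in Q$ containing $J$ lies in $\p$. Such a $\q$ exists and contains $J^*=\p$, so $\p\in Q$. Thus (I) holds with $t=1$.
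\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}(4)]
In view of (1) and (2), we may assume that (A) holds and that (I) fails for a set $Q$, and we must show that (P) fails. By Lemma \ref{ass}(3) we can list all primes of $R$ as $\fr_0,\fr_1,\dots$. We will construct a flat module $F\neq0$ with $\Psi_\fr(C(F))=0$ for every prime $\fr$.

\emph{The construction.} Given $\p\in Q$, write it as the union of finitely generated ideals $J_0\subseteq J_1\subseteq\cdots$. List $R\setminus\p$ as $s_0,s_1,\dots$, with each element repeated infinitely often. Set $w_0=1$. Given $w_n\notin\p$, the failure of (I) provides $\q_n\in Q$ with
\begin{equation}\label{qn}
(J_n:w_n^2)\subseteq\q_n\qquad\text{and}\qquad\q_n\not\subseteq\p .
\end{equation}
Choose $u_n\in\q_n\setminus\p$ divisible by $s_n$, and set $w_{n+1}=w_nu_n$. Then $R_\p$ is the direct limit of $R\xrightarrow{u_0}R\xrightarrow{u_1}\cdots$. So there is an exact sequence
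\begin{equation}\label{telescope}
0\to R^{(\N)}\to R^{(\N)}\to R_\p\to0,
\end{equation}
whose maps send the basis element $e_n$ to $e_n-u_ne_{n+1}$ and to $1/w_n$, respectively.

Define primes $\p_\sigma\in Q$, indexed by finite words in $\N$, as follows. Choose $\p_\varnothing$ arbitrarily. Given $\p_\sigma$, carry out the above for $\p=\p_\sigma$, and put $\p_{\sigma n}=\q_n$ and $u_{\sigma,n}=u_n$. For each $\sigma$, choose also an element $v_\sigma\notin\p_\sigma$ that lies in every $\fr_j$ with $j\leq|\sigma|$ and $\fr_j\not\subseteq\p_\sigma$. Let $F_\sigma$ be the module with generators $e_{\tau,n}$, where $n\in\N$ and $\tau$ equals or extends $\sigma$, and with relations
\[
e_{\tau,n}=u_{\tau,n}\,e_{\tau,n+1}+v_{\tau n}\,e_{\tau n,0}.
\]
The generators form a binary tree with root $e_{\sigma,0}$, and each relation expresses a vertex through its two children. So $F_\sigma$ is the direct limit of the free modules on the levels of this tree, and it is flat. With $F'_\sigma=\bigoplus_nF_{\sigma n}$, there is an exact sequence
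\[
0\to F'_\sigma\to F_\sigma\to R_{\p_\sigma}\to0,\qquad e_{\sigma,0}\mapsto1,
\]
namely the pushout of \eqref{telescope} along the map $R^{(\N)}\to F'_\sigma$ given by $e_n\mapsto v_{\sigma n}e_{\sigma n,0}$. Set $F=F_\varnothing$ and $F^d=\bigoplus_{|\sigma|=d}F_\sigma$. Then $F=F^0\supseteq F^1\supseteq\cdots$ is a chain of pure submodules with $F^d/F^{d+1}=\bigoplus_{|\sigma|=d}R_{\p_\sigma}$. In particular $F\neq0$.

\emph{Step 1.} Extend the inclusion $F'_\sigma\subseteq C(F'_\sigma)$ to a map $\theta_\sigma\colon F_\sigma\to C(F'_\sigma)$. We claim that the induced map $R_{\p_\sigma}\to C(F'_\sigma)/F'_\sigma$ is pure.

Use the notation above for $\p=\p_\sigma$, and put $c_n=v_{\sigma n}e_{\sigma n,0}\in F_{\sigma n}$. For each $n$,
\[
e_{\sigma,0}=\sum_{j\leq n}w_jc_j+w_{n+1}e_{\sigma,n+1}.
\]
If the claim fails, then by Lemma \ref{psi}(1) there are $t\notin\p$ and $y\in F'_\sigma$ such that $t\theta_\sigma(e_{\sigma,0})-y$ lies in $\p C(F'_\sigma)$. Take $n$ so large that this element lies in $J_nC(F'_\sigma)$, that $t$ divides $w_n$, and that $y$ has zero component in $F_{\sigma n}$. With $\fb=J_n+Rtw_{n+1}$, purity gives
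\[
t\sum_{j\leq n}w_jc_j-y\ \in\ \fb C(F'_\sigma)\cap F'_\sigma=\fb F'_\sigma .
\]
Project to $F_{\sigma n}$, and from there to $R_{\q_n}$. We find that $tw_n(v_{\sigma n}-bu_n)\in J_nR_{\q_n}$ for some $b\in R_{\q_n}$. The factor in parentheses is a unit, as $v_{\sigma n}\notin\q_n$ and $u_n\in\q_n$. So $w_n^2\in J_nR_{\q_n}$, contrary to \eqref{qn}.

\emph{Step 2.} Fix a prime $\fr=\fr_j$ and an element $x\in\Psi_\fr(C(F))$. We claim that $x\in F^d(\fr)$ for all $d$.

For $d=0$ this is Lemma \ref{psi}(2). Suppose that $x\in F^d(\fr)$, with components $x_\sigma\in F_\sigma(\fr)$. The composite of the projection $F^d\to F_\sigma$ with $\theta_\sigma$ extends to $C(F)$. Therefore
\[
\theta_\sigma(x_\sigma)\in\Psi_\fr(C(F'_\sigma))\subseteq F'_\sigma(\fr),
\]
again by Lemma \ref{psi}(2). By Step 1, the image of $x_\sigma$ in $R_{\p_\sigma}(\fr)$ is zero. Hence $x\in F^{d+1}(\fr)$.

\emph{Step 3.} We show that $x=0$. Choose $d>j$ such that $x$ is a $\kappa(\fr)$-linear combination of generators $e_{\tau,n}$ with $|\tau|<d$. For $0\leq i\leq d$, let $W_i\subseteq F^i(\fr)$ be the span of the $e_{\tau,n}$ with $i\leq|\tau|<d$ together with the $v_\sigma e_{\sigma,0}$ with $|\sigma|=d$. Thus $x\in W_0$.

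Suppose that $x\in W_i$ with $i<d$. Write $x=x'+x''$, where $x''\in W_{i+1}$ and $x'$ is a combination of the $e_{\tau,n}$ with $|\tau|=i$. By Step 2, $x'$ maps to zero in $\bigoplus_{|\tau|=i}R_{\p_\tau}(\fr)$. By \eqref{telescope}, it is then a combination of the elements $e_{\tau,n}-u_{\tau,n}e_{\tau,n+1}=v_{\tau n}e_{\tau n,0}$, which lie in $W_{i+1}$. By induction, $x\in W_d$.

Let $|\sigma|=d$. If $\fr\not\subseteq\p_\sigma$, then $v_\sigma\in\fr$, so $v_\sigma e_{\sigma,0}$ is zero in $F(\fr)$. If $\fr\subseteq\p_\sigma$, then this element has nonzero image in the summand $R_{\p_\sigma}(\fr)=\kappa(\fr)$ of $(F^d/F^{d+1})(\fr)$. Hence $W_d\cap F^{d+1}(\fr)=0$, and $x=0$ by Step 2.
\end{proof}

Theorem \ref{primes}(3) shows, for instance, that (P) holds for every commutative perfect ring and for the Boolean ring of finite and cofinite subsets of $\N$. It fails for a valuation domain $V$ with value group $\mathbb Q$, since $V/aV$ has no associated prime when $a$ is a nonzero nonunit. The next example shows that the hypothesis in (3) cannot be dropped. So the primes may account for all injective modules and still miss some cotorsion flat modules.

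\begin{example}\label{planes}
Let $k$ be a countable field, and set
\[
R=k[s_1,s_2,\dots]/(s_is_js_l\mid i<j<l).
\]
This is a reduced ring of dimension two. The ideal $\fa=(s_is_j\mid i<j)$ is isomorphic to $\bigoplus_{i<j}k[s_i,s_j]$, and $(s_1,s_2,\dots)/\fa\cong\bigoplus_ik[s_i]$. So $R$ has a continuous well ordered filtration with noetherian factors. Every nonzero cyclic module therefore has a nonzero noetherian submodule, and (A) holds.

Let $Q$ consist of the primes $\p_i=(s_j\mid j\neq i)$. Given a finitely generated $J\subseteq\p_i$ and $t\notin\p_i$, choose $n\neq i$ such that $J$ lies in the prime $\p_{in}=(s_j\mid j\neq i,n)$. As $t\notin\p_{in}$, we get $(J:t)\subseteq\p_{in}\subseteq\p_n$, while $\p_n\not\subseteq\p_i$. So (I) fails, and (P) fails by Theorem \ref{primes}(4).
\end{example}

\section{Minimal cotorsion flat replacements}\label{sec_replacements}

The existence statement below was proved in \cite[Theorem 5.2]{Tho19} for modules over a commutative noetherian ring, and in \cite{NT20} for complexes over a commutative noetherian ring of finite Krull dimension.

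\begin{thm}\label{replacement}
Let $R$ be any ring and $X$ any complex of $R$-modules. There is a minimal semi-flat complex $B$ of cotorsion flat modules that is isomorphic to $X$ in $\D(R)$, and $B$ is unique up to isomorphism of complexes. Every semi-flat complex of cotorsion flat modules that is isomorphic to $X$ in $\D(R)$ is the direct sum of a copy of $B$ and a contractible complex.
\end{thm}

\begin{proof}
By (C2), $X$ is isomorphic in $\D(R)$ to a semi-flat complex of cotorsion flat modules, and any two such complexes are homotopy equivalent. Direct summands of semi-flat complexes are semi-flat. All the assertions now follow from Theorem \ref{decomposition}.
\end{proof}

\begin{rem}
Taking a semi-projective resolution $F$ of $X$ gives quasi-isomorphisms $B\leftarrow F\to X$. In \cite[Theorem 5.2]{Tho19}, where $X$ is a module, the middle complex is chosen to be minimal as well. This cannot be done for complexes, even over $\Z$. Let $X$ be $\Z\xrightarrow{2}\Z$ in degrees $-1$ and $0$, and let $\alpha\colon F\to X$ be any quasi-isomorphism. There is a cycle $z\in F^0$ with $\alpha(z)$ odd, and $2z$ is a boundary. So $\alpha^0\del^{-1}\colon F^{-1}\to\Z$ is nonzero. A nonzero map to $\Z$ is never radical, since $\Z$ has zero Jacobson radical. By Lemma \ref{minrad}, $F$ is not minimal.
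\end{rem}

\end{document}
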